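# A short proof of the Harish-Chandra parametrization of symplectic leaves in fixed loci of Calogero–Moser spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnafé parametrized the symplectic leaves of the fixed locus of an automorphism of a Calogero–Moser space by cuspidal points of parabolic subgroups. We give a short proof from the basic structure theory of rational Cherednik algebras. It uses no completions, no degeneration of leaves and no prior finiteness theorem for leaves. It applies to any finite group of automorphisms coming from the normalizer of the reflection group.

## 1. Introduction

Let $V$ be a finite-dimensional complex vector space, $W\subset GL(V)$ a finite reflection group, and $c$ a conjugation-invariant function on its set $\mathrm{Ref}$ of reflections. The Calogero–Moser space $\mathcal Z=\mathcal Z(V,W)$ of Etingof and Ginzburg [EG] is an affine Poisson variety with a finite morphism
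$$\Upsilon=(\pi,\pi^\vee):\mathcal Z\to V/W\times V^*/W .$$
For a parabolic subgroup $P=W_v$, write $V=V^P\oplus V_P$ with $V_P$ stable under $P$. The Calogero–Moser spaces of $P$ are always formed with the restriction of $c$. Fixed loci carry their reduced structure. A point of a Poisson variety is *cuspidal* if it is a symplectic leaf by itself.

Let $\tau\in GL(V)$ have finite order, normalize $W$ and preserve $c$. Put $W_\tau=\Sigma/\Pi$, where $\Sigma$ and $\Pi$ are the setwise and pointwise stabilizers of $V^\tau$ in $W$. The subgroups $W_v$ with $v\in V^\tau$ are called *$\tau$-split*. We prove Theorem A of [Bo], in the precise form stated in §4 of that paper.

**Theorem 1 (Bonnafé).** *Assume that $V^\tau\to(V/W)^\tau$ is onto. Consider the pairs $(P,p)$, where $P$ is a $\tau$-split parabolic subgroup and $p$ is a cuspidal point of $\mathcal Z(V_P,P)^\tau$. There is a natural bijection $[P,p]\mapsto S_{P,p}$ from the $W_\tau$-orbits of such pairs to the symplectic leaves of $\mathcal Z^\tau$. Moreover,*
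$$\dim S_{P,p}=2\dim (V^P)^\tau,$$
*and $\Upsilon(\overline{S_{P,p}})$ is the image of $(V^P)^\tau\times(V^{*P})^\tau$.*

### Previous work

Brown and Gordon [BG] proved that $\mathcal Z$ has finitely many leaves. For $\tau=1$, the parametrization is due to Bellamy [Be] and Losev [Lo], who use isomorphisms of completed algebras in the style of Bezrukavnikov–Etingof [BE]. For wreath products and $\tau=1$, quiver varieties give a more explicit description [BMS].

For general $\tau$, the only proof I know is the one in [Bo]. The table lists its ingredients and what replaces them here.

| In [Bo] | Here |
|---|---|
| An isomorphism of formal neighbourhoods along a stratum, announced by Bellamy and Chalykh, and the behaviour of Poisson primes and fixed points under completion (§8, Appendix) | An inclusion between two subrings of one Poisson algebra (Proposition 4) |
| The classification at $c=0$, Martino's theorem [Ma] on associated varieties, and a Rees degeneration (§§5–7) | The rank bound for Poisson-commuting functions (Lemma 5) and one limit |
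| Lehrer–Springer theory and a comparison of stratifications (§3) | A one-paragraph lemma (Lemma 6) |
| Finiteness of the set of leaves ([BG] and §2) | Obtained as a consequence |

Everything in the right-hand column is proved below.

### What is new

The main contribution is the proof. At no extra cost, it gives a more general statement.

Let $G\subset GL(V)$ be any finite group that contains $W$ as a normal subgroup and preserves $c$. Call $Q\subset G$ *admissible* if $Q=G_v$ for some $v$ with $Wv\in(V/W)^G$. Equivalently, $Q$ is a point stabilizer and $G=WQ$. For such $Q$ put
$$P=Q\cap W,\qquad Y_Q=\mathcal Z(V_P,P)^Q .$$
A *cuspidal pair* is a pair $(Q,p)$ with $Q$ admissible and $p$ a cuspidal point of $Y_Q$.

**Theorem 2.** *There is a natural bijection $[Q,p]\mapsto S_{Q,p}$ from the $W$-orbits of cuspidal pairs to the symplectic leaves of $\mathcal Z^G$, and both sets are finite. Moreover, $\dim S_{Q,p}=2\dim V^Q$, and $\Upsilon(\overline{S_{Q,p}})$ is the image of $V^Q\times V^{*Q}$.*

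The bijection is given explicitly by (4) below. It involves no choices, and it is equivariant for every element of $GL(V)$ that normalizes $W$ and $G$ and preserves $c$.

The plan of reducing to cuspidal points over a stratum of $V/W$ is Bellamy's [Be]. Webster [We] uses an analogous plan for Coulomb branches. Proposition 4 is an algebraic counterpart, for centres, of the isomorphisms in [BE] and [Be]. Étale versions for Cherednik algebras are known (see [Et] and [Th, Lemma 2.1]). The simplification here is that the map on centres is a literal inclusion, so it is automatically Poisson and equivariant.

## 2. Background

About reflection groups we use two classical facts. Each $W_v$ is generated by reflections (Steinberg), and the invariants of a reflection group form a polynomial ring (Shephard–Todd, Chevalley).

### Leaves

We use the definition of [BG, §3.5]. A reduced Poisson variety is partitioned by its iterated singular loci into smooth Poisson varieties. Its leaves are the usual leaves of these complex Poisson manifolds. So a leaf is a connected, injectively immersed, complex symplectic manifold, and restriction to it preserves brackets.

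Open subsets of a leaf refer to its manifold topology, while closures are Zariski closures. We use three immediate facts.

* **(L1)** A regular function that vanishes on a nonempty open subset of a leaf vanishes on the leaf.
* **(L2)** An étale Poisson morphism maps each leaf into a leaf, by a local biholomorphism. The leaves of a Zariski open subset are the connected components of its intersections with leaves.
* **(L3)** If $E$ is a symplectic vector space, the leaves of $E\times Y$ are the products $E\times T$, with $T$ a leaf of $Y$.

Suppose a finite group $\Gamma$ acts on an affine Poisson variety $Y$. The bracket on $Y^\Gamma$ is computed, by definition, by extending functions to $\Gamma$-invariant functions on $Y$. This construction is compatible with products.

* **(L4)** An equivariant étale Poisson morphism restricts to an étale Poisson morphism of fixed loci.

Indeed, it identifies a $\Gamma$-stable analytic neighbourhood of a fixed point with one of its image, and it pulls invariant functions back to invariant functions.

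### Cherednik algebras

Let $\mathbf H$ be the quotient of $\mathbb C[t]\otimes (T(V\oplus V^*)\rtimes W)$ by the relations
$$[x,x']=[y,y']=0,\qquad [y,x]=t\langle y,x\rangle+\sum_{s\in\mathrm{Ref}}c_s\langle y,s(x)-x\rangle\, s,$$
for $x,x'\in V^*$ and $y,y'\in V$. In the notation of [Bo], $c_s=-\sum_j\det(s)^jk_{V^s,j}$.

Let $Z$ be the centre of $H=\mathbf H/t\mathbf H$. Its bracket is $\{a,b\}=t^{-1}[\tilde a,\tilde b]\bmod t$, for any lifts $\tilde a,\tilde b\in\mathbf H$. Then $\mathcal Z=\operatorname{Spec}Z$, and $W$ acts trivially on $\mathcal Z$.

Let $\alpha_s\in V^*$ be an equation of $V^s$. Let $\mathbf D$ be the $\mathbb C[t]$-algebra of differential operators generated by $\mathbb C(V)$ and the $t\partial_y$. We quote only the following foundational results.

* **(H1)** Multiplication $\mathbb C[t]\otimes\mathbb C[V]\otimes\mathbb C[V^*]\otimes\mathbb CW\to\mathbf H$ is bijective. The centre $Z$ contains $\mathbb C[V]^W\otimes\mathbb C[V^*]^W$ and is finite over it, which defines $\Upsilon$ [EG, Theorem 1.3, Proposition 4.15].
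* **(H2)** With $e=|W|^{-1}\sum_w w$, the map $z\mapsto ze$ is a bijection $Z\to eHe$ [EG, Theorem 3.1].
* **(H3)** There is a homomorphism $\mathbf H\to\mathbf D\rtimes W$ that fixes $t$, $V^*$ and $W$, and sends $y$ to the Dunkl operator $t\partial_y+\sum_s c_s\langle y,\alpha_s\rangle\alpha_s^{-1}s$ ([DO], [EG, §4]).

Dunkl operators are often written with $s-1$ in place of $s$. The two versions differ by the automorphism of $\mathbf D\rtimes W$ that shifts $t\partial$ by the closed invariant form $\sum_s c_s\,d\alpha_s/\alpha_s$.

All our centres will lie in the Poisson algebra
$$R=\mathbf D/t\mathbf D=\mathbb C(V)\otimes\operatorname{Sym}V,\qquad \{y,x\}=\langle y,x\rangle .$$
Filter $R$ and $R\rtimes W$ by *order*, meaning degree in $\operatorname{Sym}V=\mathbb C[V^*]$. Modulo $t$, (H3) gives a homomorphism $H\to R\rtimes W$ with
$$y\longmapsto D_y=y+\sum_{s\in\mathrm{Ref}}c_s\frac{\langle y,\alpha_s\rangle}{\alpha_s}\,s .$$
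Since $D_y$ has leading term $y$, (H1) shows that this map is injective and that $\operatorname{gr}H=\mathbb C[V\times V^*]\rtimes W$. We identify $H$ with its image.

**Lemma 3.** *We have $Z=H\cap R^W$. This is a Poisson subalgebra of $R$, and $\operatorname{gr}Z=\mathbb C[V\times V^*]^W$.*

*Proof.* The centralizer of $\mathbb C[V]$ in $R\rtimes W$ is $R$, because $W$ acts faithfully on $V$. So $Z\subset R^W$. Conversely, $R^W$ is central in $R\rtimes W$. The two brackets on $Z$ agree because both can be computed from arbitrary lifts to $\mathbf D\rtimes W$.

Clearly $\operatorname{gr}Z\subset\mathbb C[V\times V^*]^W$. Let $a\neq 0$ in $\mathbb C[V\times V^*]^W$ be homogeneous for the order, and choose $h\in H$ with leading term $a$. By (H2), $ehe=ze$ for some $z\in Z\subset R$. The leading term of $ehe$ is $ae$, so that of $z$ is $a$. ∎

## 3. The parabolic chart

Let $P$ be a parabolic subgroup. Write $H_P$, $Z_P$ and $D^P_y$ for the objects attached to $(V,P)$. Then $H_P\subset R\rtimes P$ and $Z_P\subset R$, with the same ring $R$ as before. The defining relations split along $V=V^P\oplus V_P$, and $D_y^P=y$ for $y\in V^P$. Hence
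$$\mathcal Z(V,P)=V^P\times V^{*P}\times\mathcal Z(V_P,P)\tag{1}$$
as Poisson varieties. We write $\pi$ for the first component of $\Upsilon$ on any Calogero–Moser space. If $\pi(q)=Pu$ with $u\in V_P$, then the point $(v,\xi,q)$ of (1) lies over $P(v+u)\in V/P$.

Put
$$\delta=\prod_{s\in\mathrm{Ref}\setminus P}\alpha_s^{|P|}\in\mathbb C[V]^P,\qquad U=\{\delta\ne0\}=\{v\in V: W_v\subset P\}.$$
The last equality is Steinberg's theorem. Let $\mathcal Z_P^\circ=\operatorname{Spec}Z_P[\delta^{-1}]$ be the part of $\mathcal Z(V,P)$ over $U/P$.

**Proposition 4.** *Inside $R$ we have $Z\subset Z_P[\delta^{-1}]$. The resulting Poisson morphism $f_P:\mathcal Z_P^\circ\to\mathcal Z$ induces an isomorphism*
$$\mathcal Z_P^\circ\;\xrightarrow{\ \sim\ }\;U/P\times_{V/W}\mathcal Z .$$
*In particular, $f_P$ is étale, and for $v\in U$ it maps the fibre over $Pv$ bijectively onto the fibre over $Wv$.*

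*Proof.* Let $M=\sum_{w\in W}H_P[\delta^{-1}]\,w\subset R\rtimes W$. It contains $V^*$, and it contains every
$$D_y=D^P_y+\sum_{s\in\mathrm{Ref}\setminus P}c_s\frac{\langle y,\alpha_s\rangle}{\alpha_s}\,s .$$
We have $wx=w(x)w$ and $wD_y=D_{w(y)}w$. So $M$ is stable under right multiplication by the generators of $H$, and therefore $H\subset M$. Since $M\cap(R\rtimes P)=H_P[\delta^{-1}]$, Lemma 3 gives
$$Z=H\cap R^W\subset H_P[\delta^{-1}]\cap R^P=Z_P[\delta^{-1}].$$

Now put $A=\mathbb C[V]^W$ and $B=\mathbb C[U]^P$. We must show that the multiplication map $\mu:B\otimes_AZ\to Z_P[\delta^{-1}]$ is bijective.

A point of $U$ or of $U\times V^*$ has the same stabilizer in $P$ as in $W$. Hence $U/P\to V/W$ and $(U\times V^*)/P\to(V\times V^*)/W$ are étale. It follows that
$$(U\times V^*)/P\longrightarrow U/P\times_{V/W}(V\times V^*)/W\tag{2}$$
is étale. It is also bijective, since over $Pv$ it is the map $V^*/P_v\to V^*/W_v$ and $P_v=W_v$. So (2) is an isomorphism.

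The rings $A$ and $B$ have order zero, and $B$ is flat over $A$. By Lemma 3, $\operatorname{gr}\mu$ is therefore the pull-back along (2). So $\operatorname{gr}\mu$ is bijective, and hence so is $\mu$. ∎

Any $g\in GL(V)$ that normalizes $W$ and preserves $c$ acts on $R\rtimes W$. It preserves $Z$ and carries $Z_P[\delta^{-1}]$ to the corresponding ring for $gPg^{-1}$. Since $f_P$ comes from an inclusion,
$$g\circ f_P=f_{gPg^{-1}}\circ g .\tag{3}$$

## 4. Recognizing cuspidal points

**Lemma 5.** *Let $S$ be a leaf of $\mathcal Z^G$, of dimension $2r$.*

*(a) The sets $\pi(S)$ and $\pi^\vee(S)$ are stable under dilations.*

*(b) The maps $\pi|_S$ and $\pi^\vee|_S$ have rank at most $r$ at every point.*

*(c) $S$ is a point if and only if $\pi(S)=\{0\}$. In that case $\Upsilon(S)=\{(0,0)\}$.*

*Proof.* (a) Take dual bases $(x_i)$ of $V^*$ and $(y_i)$ of $V$. The Euler element
$$\mathrm{eu}=\sum_i x_iy_i=\sum_i x_iD_{y_i}-\sum_s c_ss$$
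lies in $H\cap R^G=Z^G$. In $R$ we have $\{\mathrm{eu},x\}=x$ and $\{\mathrm{eu},y\}=-y$. So its Hamiltonian flow is the $\mathbb C^\times$-action given by the grading $\deg V^*=1$, $\deg V=-1$. This flow preserves $S$ and covers the dilations of $V/W$ and $V^*/W$.

(b) Elements of $\mathbb C[V]^W$ Poisson-commute in $Z$, because they lift to commuting elements of $\mathbf H$. Their restrictions to $\mathcal Z^G$ also Poisson-commute, as one sees by averaging them over $G$. So their differentials span an isotropic subspace of each cotangent space of $S$, and such a subspace has dimension at most $r$. The same holds for $\mathbb C[V^*]^W$.

(c) If $S$ is a point, then (a) gives $\Upsilon(S)=\{(0,0)\}$. Conversely, suppose $\pi(S)=\{0\}$. Since $\Upsilon$ is finite, $\pi^\vee|_S$ has finite fibres. By the constant rank theorem it has rank $2r$ somewhere. Then (b) gives $2r\le r$, so $r=0$. ∎

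The lemma applies equally to each $Y_Q$, with $(V,W,G)$ replaced by $V_P$, $P$ and the image of $Q$ in $GL(V_P)$.

## 5. Proof of Theorem 2

Let $Q$ be admissible and $P=Q\cap W$. Since $G=WQ$, we have $\mathcal Z^Q=\mathcal Z^G$. By (1), the variety $\Omega_Q=(\mathcal Z_P^\circ)^Q$ is Zariski open in $V^Q\times V^{*Q}\times Y_Q$. By Proposition 4, (3) and (L4),
$$f_P:\Omega_Q\to\mathcal Z^G$$
is étale and Poisson.

For $v\in V^Q$ we have $G_v=W_vQ$. Therefore
$$V^Q_\circ:=V^Q\cap U=\{v\in V:G_v=Q\}.$$
This is a nonempty Zariski open subset of $V^Q$.

**Step 1: the leaf of a cuspidal pair.** Let $(Q,p)$ be a cuspidal pair. By Lemma 5(c), $\pi(p)=0$. So the leaf $V^Q\times V^{*Q}\times\{p\}$ meets $\Omega_Q$ in
$$L_{Q,p}=V^Q_\circ\times V^{*Q}\times\{p\}.$$
This set is connected, so it is a leaf of $\Omega_Q$. Using (L2), define
$$S_{Q,p}=\text{the leaf of }\mathcal Z^G\text{ that contains }O_{Q,p}:=f_P(L_{Q,p}).\tag{4}$$
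Again by (L2), $O_{Q,p}$ is open in $S_{Q,p}$ and $\dim S_{Q,p}=2\dim V^Q$.

Equation (3) gives the equivariance stated after Theorem 2. In particular, since $W$ acts trivially on $\mathcal Z$, both $O_{Q,p}$ and $S_{Q,p}$ depend only on the $W$-orbit of $(Q,p)$. There are finitely many cuspidal pairs, by Lemma 5(c) and the finiteness of $\Upsilon$.

**Step 2: surjectivity.** Let $S$ be a leaf of $\mathcal Z^G$. Choose $z\in S$ and $v\in V$ with $\pi(z)=Wv$, such that $|W_v|$ is as small as possible. Then $Q=G_v$ is admissible, and $P=W_v$.

By Proposition 4, $z$ has a unique preimage in $\mathcal Z_P^\circ$ over $Pv$. By uniqueness this preimage is fixed by $Q$, so it has the form $(v,\xi,p)\in\Omega_Q$. We show that $p$ is cuspidal.

Let $T$ be the leaf of $Y_Q$ through $p$, and let $q\in T$ be close to $p$. By (L2) and (L3), the point $(v,\xi,q)$ lies in $\Omega_Q$ and $f_P(v,\xi,q)\in S$. Write $\pi(q)=Pu$ with $u\in V_P$. Then $f_P(v,\xi,q)$ lies over $W(v+u)$, and $W_{v+u}\subset P$ because $v+u\in U$. Minimality forces $W_{v+u}=P$, so $u\in V_P\cap V^P=0$.

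Thus $\pi$ vanishes near $p$ on $T$, and by (L1) it vanishes on all of $T$. Lemma 5(c) gives $T=\{p\}$. So $(Q,p)$ is a cuspidal pair, $z\in O_{Q,p}$, and $S=S_{Q,p}$.

**Step 3: injectivity.** Suppose $S_{Q,p}=S_{Q',p'}=S$. The sets $O_{Q,p}$ and $O_{Q',p'}$ are constructible, and by (L1) both are dense in $\overline S$. So they meet, say
$$f_P(v,\xi,p)=f_{P'}(v',\xi',p'),\qquad G_v=Q,\quad G_{v'}=Q'.$$
Applying $\pi$ gives $Wv=Wv'$. By (3), we may translate the primed data by an element of $W$ and assume $v'=v$. Then $Q'=Q$. Also $p'=p$, because $f_P$ is injective on the fibre over $Pv$.

**Step 4: the image under $\Upsilon$.** Let $S=S_{Q,p}$ and $r=\dim V^Q$. Let $C\subset V/W$ and $C^\vee\subset V^*/W$ be the images of $V^Q$ and $V^{*Q}$. Both are closed and irreducible of dimension $r$.

The variety $\overline S=\overline{f_P(L_{Q,p})}$ is irreducible of dimension $2r$, and $\overline{\pi(S)}=C$ by construction. The variety $\overline{\pi^\vee(S)}=\overline{\pi^\vee f_P(L_{Q,p})}$ is irreducible, and has dimension at most $r$ by Lemma 5(b). We show that it contains $C^\vee$.

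Let $F\in\mathbb C[V^*]^W$ be homogeneous of degree $d$. As an element of $R$,
$$F\circ\pi^\vee=F(D)=F+(\text{terms of order}<d).$$
Expand this as a polynomial in the variables $y\in V^P$, which are the coordinates on the factor $V^{*P}$ of (1). It has degree at most $d$, and its part of degree $d$ is $F|_{V^{*P}}$. By Proposition 4 and (1), its coefficients are regular on the open set $\{\delta\neq0\}$ of $V^P\times\mathcal Z(V_P,P)$. So for fixed $v\in V^Q_\circ$ and $\xi\in V^{*Q}$,
$$F\big(\pi^\vee f_P(v,\lambda\xi,p)\big)=\lambda^dF(\xi)+O(\lambda^{d-1})\qquad(\lambda\to\infty).$$
This holds for all such $F$. So the dilated points $\lambda^{-1}\cdot\pi^\vee f_P(v,\lambda\xi,p)$ converge to $W\xi$. They lie in $\pi^\vee(S)$ by Lemma 5(a). Hence $\overline{\pi^\vee(S)}$ contains $C^\vee$, and equals it by dimension.

Finally, $\Upsilon$ is finite, so $\Upsilon(\overline S)$ is a closed subvariety of $C\times C^\vee$ of dimension $2r$. Therefore $\Upsilon(\overline S)=C\times C^\vee$. ∎

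## 6. Proof of Theorem 1

If $\tau$ normalizes a reflection group $P$, then $\mathbb C[V]^P$ has free homogeneous generators that are eigenvectors of $\tau$. So $(V/P)^\tau$ is an affine space, and in particular it is irreducible.

Assume that $V^\tau\to(V/W)^\tau$ is onto. The irreducible variety $(V/W)^\tau$ is the union of the images of the spaces $V^{w\tau}$. So this assumption is equivalent to $\dim V^\tau=\max_w\dim V^{w\tau}$, which is the form of the hypothesis used in [Bo, §4].

The next lemma belongs to the theory of Springer and Lehrer–Springer [Sp, LS]. We give a direct proof.

**Lemma 6.** *If $w\in W$ and both $v$ and $wv$ lie in $V^\tau$, then $w\in\Sigma W_v$.*

*Proof.* The group $P=W_v$ is a reflection group normalized by $\tau$. The irreducible variety $(V/P)^\tau$ maps finitely to $(V/W)^\tau$, so it has dimension at most $\dim V^\tau$. The element $w^{-1}\tau w$ lies in $W\tau$ and fixes $v$, so it lies in $P\tau$. Hence both $V^\tau$ and $w^{-1}V^\tau=V^{w^{-1}\tau w}$ map finitely into $(V/P)^\tau$. By dimension, both map onto it. Thus $w^{-1}V^\tau\subset\bigcup_{a\in P}aV^\tau$, and so $w^{-1}V^\tau=aV^\tau$ for some $a\in P$. Then $wa\in\Sigma$. ∎

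Apply Theorem 2 to $G=W\langle\tau\rangle$, for which $\mathcal Z^G=\mathcal Z^\tau$. If $v\in V^\tau$ and $P=W_v$, then $Q=G_v=P\langle\tau\rangle$ is admissible, and
$$V^Q=(V^P)^\tau,\qquad V^{*Q}=(V^{*P})^\tau,\qquad Y_Q=\mathcal Z(V_P,P)^\tau .$$
This identifies the pairs of Theorem 1 with the set $\mathcal C$ of cuspidal pairs $(Q,p)$ such that $\tau\in Q$. The group $\Sigma$ preserves $\mathcal C$. Its subgroup $\Pi$ acts trivially, because $\Pi\subset P$ and $P$ fixes $(Q,p)$. This is the action of $W_\tau$ in Theorem 1.

Every $W$-orbit of cuspidal pairs meets $\mathcal C$, because $V^\tau\to(V/W)^\tau$ is onto. Suppose that $(Q,p)$ and $w(Q,p)$ both lie in $\mathcal C$, with $Q=G_v$. Then $v$ and $wv$ lie in $V^\tau$, so $w\in\Sigma P$ by Lemma 6. The two pairs are therefore $\Sigma$-conjugate.

So $\mathcal C/W_\tau$ is exactly the set of $W$-orbits of cuspidal pairs, and all assertions of Theorem 1 follow from Theorem 2. Explicitly, $S_{P,p}$ is the leaf through $f_P(v,0,p)$, for any $v\in V^\tau$ with $W_v=P$. ∎
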